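\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\sP{{\sf P}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\es{{\rm es}}
\def\ind{{\bf 1}}
\def\eps{\varepsilon}
\def\pf{\noindent{\it Proof}. }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf The trapping exponent of random walks}
\medskip
\centerline{\Large\bf in random environment on nonamenable groups}
\bigskip\bigskip

{\leftskip=1.5cm \rightskip=1.5cm \small
\noindent{\slshape\bfseries Summary.} We study the random walk in an i.i.d.\ random environment on an arbitrary nonamenable Cayley graph, assuming only that the transition probabilities are positive. The distance to the origin always grows linearly with the number of visited sites. The time taken to visit them is governed by the tail exponent $\Lambda$ of the number of returns to the origin. The speed is positive if $\Lambda>1$ and zero if $\Lambda<1$. In the first case slowdown probabilities have exponent $1-\Lambda$, and in the second the displacement has exponent $\Lambda$. For Dirichlet environments we obtain an explicit necessary and sufficient condition for positive speed. The main tool is a tail estimate for the first cut time.\par}
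\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a nonamenable group with identity $e$, generated by a finite symmetric set $S\not\ni e$. We write $|x|$ for the word length of $x$ and $B_r:=\{x:|x|\le r\}$. To each $x\in G$ we attach a probability vector $(\omega(x,xs),\,s\in S)$. Under $\P$ these vectors are independent and identically distributed. Our only hypothesis is ellipticity:
\begin{equation}\label{ell}
\omega(e,s)>0\qquad\P\mbox{-a.s., for all }s\in S.
\end{equation}
Given $\omega$, the Markov chain $(X_t,\,t\ge0)$ with transition probabilities $\omega$, started from $x$, has the quenched law $P_\omega^x$. The annealed law is $\p^x:=\int P^x_\omega\,\P({\rm d}\omega)$, and $\p:=\p^e$. We ask when this walk has positive speed, and how likely it is to be late.

On Galton--Watson trees, where the environment is oriented from the root, the answer is known. Suppose that the tree has no leaves and finite mean offspring, and that the ratios $\omega(x,\mbox{child})/\omega(x,\mbox{parent})$ are i.i.d.\ copies of a variable $A$ bounded away from $0$ and $\infty$. Let $q_1$ be the probability of having one child, and let $\Lambda_0$ be the Lebesgue measure of $\{t:\E[A^t]\le1/q_1\}$.

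\medskip
\noindent{\bf Theorem A (A\"\i d\'ekon \cite{A1,A2})} {\it If the walk is transient, its speed $v$ is zero when $\Lambda_0<1$ and positive when $\Lambda_0>1$. When $1<\Lambda_0<\infty$ and $a>1/v$, the annealed probability of reaching generation $n$ after time $an$, given that the walk never steps to the parent of the root, is $n^{1-\Lambda_0+o(1)}$.}
\medskip

\noindent For biased walks on such trees, see Dembo et al.\ \cite{DGPZ}. For the model of the present paper, the closest results are again on trees.

\medskip
\noindent{\bf Theorem B (Athreya et al.\ \cite{ABD,ABDS})} {\it Suppose that the Cayley graph is a tree. The walk is transient if $\E|\ln\omega(e,s)|<\infty$ for all $s$. It has positive speed if the $\omega(e,s)$ are bounded away from zero.}
\medskip

These theorems use the fact that an edge splits a tree into two independent parts. A general group has no such splitting, and the walk is not reversible. The boundary theory of Kaimanovich, Kifer and Rubshtein \cite{KKR} starts from a stationary law for the environment seen from the walk, which is not given here. On $\mathbb Z^d$, $d\ge2$, the recent preprint \cite{OAI} shows that directional transience implies positive speed under uniform ellipticity. Under \eqref{ell} alone, small traps can make the speed vanish (Sabot \cite{Sab}, Fribergh and Kious \cite{FK}).

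We show that the picture of Theorem A holds on every nonamenable group, with no moment assumption. Let $z_0=X_0,z_1,z_2,\ldots$ be the distinct sites visited by the walk, in their order of discovery, and define
$$
\tau_n:=\inf\{t:X_t=z_n\},\qquad R_t:=\max\{n:\tau_n\le t\},\qquad N(x):=\sum_{t\ge0}\ind_{\{X_t=x\}}.
$$
By \eqref{ell}, every $\tau_n$ is finite. Our first result says that traps, however deep, cost the walk time but not distance.

\begin{theorem}\label{range} {\bf (Distance and range)} There exist constants $w\in(0,1]$ and $u\in[1,\infty]$ such that, $\p$-a.s.,
$$
\lim_{t\to\infty}\frac{|X_t|}{R_t}=w,\qquad\lim_{n\to\infty}\frac{\tau_n}n=u.
$$
In particular, $|X_t|/t$ converges almost surely to $v:=w/u$. Moreover, there exist $c_1,\alpha>0$ such that for $n$ large enough,
\begin{equation}\label{back}
\p\big(|X_t|\le c_1n\mbox{ for some }t\ge\tau_n\big)\le\exp(-n^\alpha).
\end{equation}
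\end{theorem}

The cost in time is measured by the trapping exponent
\begin{equation}\label{Lambda}
\Lambda:=\liminf_{t\to\infty}\frac{-\ln\p(N(e)>t)}{\ln t}\in[0,\infty].
\end{equation}

\begin{theorem}\label{speed} {\bf (Speed)}

{\rm(a)} If $\Lambda>1$, then $v>0$.

{\rm(b)} If $\Lambda<1$, then $v=0$ and $\liminf_{t\to\infty}\ln|X_t|/\ln t=\Lambda$, $\p$-a.s.

{\rm(c)} If the exit time from some ball $B_r$ has infinite mean under $\p$, then $v=0$.
\end{theorem}

\begin{theorem}\label{slow} {\bf (Slowdown)} Suppose that $\Lambda>1$. For any $a>u$ and $0<c<c_1/u$,
$$
\limsup_{n\to\infty}\frac{\ln\p(\tau_n>an)}{\ln n}=\limsup_{n\to\infty}\frac{\ln\p(|X_n|\le cn)}{\ln n}=1-\Lambda.
$$
\end{theorem}

\noindent When the lower limit in \eqref{Lambda} is a limit, we prove that the lower limit in Theorem \ref{speed}(b) and the upper limits in Theorem \ref{slow} are limits too.

Under a mild moment condition, $\Lambda$ can be read off finite sets. Let $g_r$ be the quenched mean number of visits to $e$ before leaving $B_r$, for the walk started at $e$, and let $\Lambda_r:=\sup\{s\ge0:\E[g_r^s]<\infty\}$.

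\begin{proposition}\label{local}
If $\max_{s\in S}\E[\omega(e,s)^{-\delta}]<\infty$ for some $\delta>0$, then $\Lambda=\inf_r\Lambda_r$.
\end{proposition}

\begin{corollary}\label{dir}
If $(\omega(e,s),\,s\in S)$ has the Dirichlet law with parameters $(\alpha_s,\,s\in S)$, then
$$
\Lambda=\min_U\sum_{x\in U}\ \sum_{s\,:\,xs\notin U}\alpha_s,
$$
where $U$ runs over the finite connected sets of at least two sites. The speed is positive if and only if $\Lambda>1$.
\end{corollary}

We do not settle the case $\Lambda=1$ for a general law. We also do not know whether the estimate on $|X_n|$ in Theorem \ref{slow} holds for every $c<v$. Deviations at the exponential scale, which \cite{A2} treats on trees, are not studied here.

The proof replaces regeneration times by cut times, which were used for walks in random environment by Bolthausen, Sznitman and Zeitouni \cite{BSZ}. To produce them, we show that bounded harmonic functions separate nearby sites, except on an event of doubly exponentially small probability (Lemma \ref{sep}). We also show that the walk does not find such rare places (Lemma \ref{cont}). We borrow four further ideas. That nonconstant bounded harmonic functions keep two walks apart is observed in \cite{BCG}. The entropy argument of Section \ref{slate} is in the spirit of Kaimanovich and Vershik \cite{KV} and of Peres and Zheng \cite{PZ}. Section \ref{scut} gives a quantitative version of the method of permanent drops of Benjamini, Gurel-Gurevich and Schramm \cite{BGS} and Halberstam and Hutchcroft \cite{HH}. The blind steps of Section \ref{snorm} are adapted from Comets and Zeitouni \cite{CZ}.

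Section 2 bounds the number of sites visited before the first cut time. Theorem \ref{range} is deduced in Section 3. Section 4 deals with the time spent in traps, and contains the proofs of the other results.

\section{Tail of the first cut time}

Let $A_n:=\{z_0,\ldots,z_{n-1}\}$. We call $n\ge0$ a {\it cut index} if the walk never visits $A_n$ after time $\tau_n$. The cut indices are denoted by $0=K_0<K_1<\cdots$, and $\Gamma:=\tau_{K_1}$ is the first cut time. A sequence is {\it negligible} if it is $O(\exp(-n^\alpha))$ for some $\alpha>0$. The aim of the section is the following estimate.

\begin{proposition}\label{cut}
The sequence $\p(K_1>n)$ is negligible.
\end{proposition}

We write $\theta_x\omega(y,y'):=\omega(xy,xy')$ and $\Theta_tX:=(X_t^{-1}X_{t+k},\,k\ge0)$ for the shifts. Let $\F_j$ be generated by the walk up to time $\tau_j$ and the environment on $A_j$. The quenched probability of a finite path involves only the sites from which it jumps. Hence the quenched probabilities of disjoint paths are independent, and given $\F_j$ the environment outside $A_j$ is still i.i.d.\ with its original law. We use both facts freely.

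Let $(\xi_n)$ be an auxiliary simple random walk from $e$, with law $\sP$, and let $\nu_n$ be the law of $\xi_n$. For $f\ge0$ on $G$, let $\|f\|$ be the norm of convolution by $f$ on $\ell^2(G)$. It is monotone in $f$ and submultiplicative, and
$$
\sup f\le\|f\|_2\le\|f\|\le\sum_xf(x),\qquad\sum_{x,y\in A}f(x^{-1}y)\le\|f\|\,|A|.
$$

\noindent{\bf Fact A (Kesten \cite{Kes})} {\it Since $G$ is nonamenable, $\rho:=\|\nu_1\|<1$.}

\subsection{Two preliminary lemmas}

Let $\es(x,A):=\sP(x\xi_i\notin A\ \forall i\ge1)$ and $c_0:=(1-\rho)^2/2$. We say that $x$ is {\it exposed} for $A$ if $\es(x,A)\ge c_0$.

\begin{lemma}\label{exp}
For any finite set $A$, we have $\sum_{x\in A}\es(x,A)\ge2c_0|A|$. Consequently, at least $c_0|A|$ points of $A$ are exposed for $A$.
\end{lemma}

\pf Let $f:=\sum_n\nu_n$, so that $\|f\|\le(1-\rho)^{-1}$. Decomposing at the last visit to $A$ gives $\sum_{y\in A}f(x^{-1}y)\,\es(y,A)=1$ for $x\in A$. Summing over $x$, we get
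$$
|A|\le\|f\|\,|A|^{1/2}\Big(\sum_{y\in A}\es(y,A)^2\Big)^{1/2}.
$$
It remains to use $\es^2\le\es$. \qed

Since $\es(x,A)$ is nonincreasing in $A$, we have along every trajectory
\begin{equation}\label{essum}
\sum_{j<n}\es(z_j,A_j)\ge2c_0n.
\end{equation}

We next compare the environment seen from $z_j$ with $\P$. Let $\Pi_n(x):=\sum_yP_\omega^y(x\in A_n)$, which is at most $|B_n|$. By translation invariance, for any measurable $f\ge0$,
\begin{equation}\label{mtp}
\sum_{j<n}\e[f(\theta_{z_j}\omega)]=\E[\Pi_n(e)f(\omega)].
\end{equation}
In particular $\E[\Pi_n(e)]=n$.

\begin{lemma}\label{cont}
For any integer $p\ge2$ and any measurable $f$ with values in $[0,1]$,
$$
\sum_{j<n}\e[f(\theta_{z_j}\omega)]\le n^p\,\E[f]^{1-1/p}.
$$
\end{lemma}

\pf Fix $j<n$ and condition on the walk up to $\tau_j$. Let $\omega'$ be obtained by resampling $\omega$ on $A_{j+1}$. Its conditional law is $\P$. Suppose that another walk has $z_j$ among its first $n$ sites. Then its entrance point in $A_{j+1}$ is also among its first $n$ sites, and until it gets there it does not distinguish $\omega$ from $\omega'$. Hence $\Pi_n(z_j)\le\sum_{i\le j}\Pi_n'(z_i)$, where $\Pi'_n$ is computed in $\omega'$. By \eqref{mtp} and Minkowski's inequality, for $k\ge1$,
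$$
\E[\Pi_n(e)^{k+1}]=\sum_{j<n}\e[\Pi_n(z_j)^k]\le n^{k+1}\E[\Pi_n(e)^k].
$$
Thus $\E[\Pi_n(e)^p]\le n^{p^2}$, and H\"older's inequality in \eqref{mtp} concludes. \qed

\subsection{Separation by harmonic functions}

Let $d_\omega(x,y):=\sup_h|h(x)-h(y)|$, where $h$ runs over the functions $G\to[0,1]$ that are harmonic for $\omega$. We call a site $x$ {\it $L$-separating} if
$$
\sP\big(d_\omega(x',x\xi_L)<1/2\big)\le4\rho^{L/12}\qquad\mbox{for every }x'\in G.
$$

\begin{lemma}\label{sep}
There is a constant $C$ such that for all $L\ge1$,
$$
\P(e\mbox{ is not $L$-separating})\le C\exp\big(-\tfrac12\rho^{-L/12}\big).
$$
\end{lemma}

\pf Write $\nu:=\nu_L$ and $\eta:=\rho^{L/12}$. We may assume $\eta\le1/8$. Fix $\delta\in(0,1)$. In this proof each walk is killed at an independent time $\zeta$, equal to $k\ge0$ with probability $\delta(1-\delta)^k$. We write $\p^\nu$ for the annealed law when $X_0$ has law $\nu$.

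{\it Step 1: the endpoint nearly determines the starting point.} Let $\mu$ be the law of $X_\zeta$ under $\p$. Set $\bar\mu:=\nu*\mu$ and
$$
D_y:=\{z:\mu(y^{-1}z)>\eta^{-8}\bar\mu(z)\},\qquad h_y(x):=P_\omega^x(X_\zeta\in D_y).
$$
By Markov's inequality, $\nu\{y:z\in D_y\}\le\eta^8$ for every $z$. Hence
\begin{equation}\label{dec1}
\sum_y\nu(y)h_y(x)\le\eta^8\qquad\mbox{for all }x\mbox{ and }\omega.
\end{equation}
On the other hand, by Fact A,
\begin{equation}\label{dec2}
\p^\nu(X_\zeta\notin D_{X_0})\le\eta^{-4}\sum_{y,z}\nu(y)\sqrt{\mu(y^{-1}z)\bar\mu(z)}\le\eta^{-4}\|\nu*\sqrt\mu\,\|_2\le\eta^8.
\end{equation}

{\it Step 2: two walks rarely meet.} Run two walks $X$, $X'$ in the same environment, from independent points $Y$, $Y'$ of law $\nu$. If their ranges intersect, then $X$ visits $\{h_Y\le1/2\}$ or $X'$ visits $\{h_Y>1/2\}$. After such a visit, $X$ ends outside $D_Y$, respectively $X'$ ends inside $D_Y$, with conditional probability at least $1/2$. By \eqref{dec1} and \eqref{dec2}, the ranges intersect with probability at most $4\eta^8$.

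The probability that they are disjoint does not change if the two walks use independent environments. Therefore the subadditive set function $\varphi(A):=\p^\nu(X[0,\zeta]\cap A\ne\emptyset)$ satisfies
\begin{equation}\label{danger}
\e^\nu\big[\varphi(X[0,\zeta])\big]\le4\eta^8.
\end{equation}

{\it Step 3: many nearly independent trials.} Run $k:=\lceil\eta^{-2}\rceil$ walks $X^1,\ldots,X^k$ from $\nu$, independently given $\omega$, and reveal them one after the other. Let $U_0:=\emptyset$. We interrupt $X^i$ at the first time $t$, if any, at which $X^i_t\in U_{i-1}$ or $\varphi(X^i[0,t])>\eta^4$. Let $U_i$ be the union of $U_{i-1}$ and of the sites visited by $X^i$ strictly before its interruption (all its sites if there is none). By subadditivity, $\varphi(U_{i-1})\le(i-1)\eta^4\le\eta^2$.

Say that $X^i$ fails if it is interrupted or ends outside $D_{X^i_0}$. What was revealed before $X^i$ involves only the environment on $U_{i-1}$, which $X^i$ does not use before its interruption. By \eqref{dec2} and \eqref{danger}, the conditional probability of failure is at most $\eta^2+4\eta^4+\eta^8\le6\eta^2$. So the number $F$ of failures satisfies $\e[\exp F]\le(1+12\eta^2)^k\le\exp(24)$.

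Let $q(\omega):=\sum_y\nu(y)(1-h_y(y))$. Given $\omega$, $F$ dominates a binomial variable with parameters $k$ and $q(\omega)$. If $q(\omega)>\eta$, Chebyshev's inequality shows that $F\ge1/(2\eta)$ with probability at least $1/2$. It follows that
\begin{equation}\label{conc}
\P(q>\eta)\le2\exp(24)\exp(-1/(2\eta)).
\end{equation}

{\it Step 4: removing the killing.} Take $\delta=1/2,1/3,\ldots$ By Fatou's lemma, outside an event whose probability is at most the right-hand side of \eqref{conc}, we have $q\le\eta$ for infinitely many values of $\delta$. The functions $h_y$ are harmonic up to an error $\delta$, so along a subsequence they converge pointwise to harmonic functions. By \eqref{dec1}, the limits satisfy
$$
\sum_y\nu(y)\big(1-h_y(y)+h_y(x')\big)\le2\eta\qquad\mbox{for every }x'.
$$
Hence $h_y(y)-h_y(x')\ge1/2$ outside a set of $\nu$-measure at most $4\eta$. \qed

\subsection{Late returns}\label{slate}

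Fix $\eps_0\in(0,c_0/4)$ with $1-\eps_0>\rho^{1/24}$. A site $x$ is {\it regular} if $\min_s\omega(x,xs)\ge\kappa$. By \eqref{ell}, we can fix $\kappa\in(0,1/|S|)$ so that each site is regular with probability at least $1-\eps_0$. In this subsection $L:=\lfloor c_2\ln n\rfloor$, where $c_2>0$ is so small that
$$
\kappa^{-L}\le n^{1/4},\qquad|B_{2L}|\,(1-\eps_0)^{-L}\le n^{1/8}.
$$
A site $x$ is {\it good} if there exists $y$ with $P^x_\omega(X_L=y)\ge\kappa^L$ and $d_\omega(x,y)\ge1/2$.

\begin{lemma}\label{good}
Outside an event of negligible probability, $A_n$ contains at least $n^{3/4}$ good sites.
\end{lemma}

\pf The transition vectors at $z_0,z_1,\ldots$ are i.i.d.\ under $\p$. So, except with exponentially small probability, $A_n$ has at most $c_0n/2$ irregular sites. By Lemma \ref{exp}, it then has at least $c_0n/2$ sites that are regular and exposed for $A_n$. Condition on $\F_n$, and select among them a set $V$ of at least $c_0n/(2|B_{2L}|)$ sites at mutual distances greater than $2L$. For $x\in V$, let
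$$
W(x):=\sP(x\xi_1,\ldots,x\xi_L\mbox{ are regular and lie outside }A_n).
$$
These variables are conditionally independent, lie in $[0,1]$, and have mean at least $m:=c_0(1-\eps_0)^L$. Each exceeds $m/2$ with probability at least $m/2$. By the Chernoff bound, at least $m|V|/4\ge n^{3/4}$ of them do so, except with negligible probability.

By Lemmas \ref{cont} and \ref{sep}, all sites of $A_n$ are $L$-separating, again except with negligible probability. For large $n$ we have $m/2>4\rho^{L/12}$. So from an $L$-separating site $x\in V$ with $W(x)\ge m/2$, some path of $L$ steps through regular sites leads to a site $y$ with $d_\omega(x,y)\ge1/2$. Such an $x$ is good. \qed

\begin{proposition}\label{late}
The sequence $\sup_z\p(X_t=z\mbox{ for some }t\ge\tau_n)$ is negligible.
\end{proposition}

\pf By a dyadic decomposition, it suffices to consider $t\in[\tau_n,\tau_{2n})$. Fix $\omega$. Let $T_0$ be the first time at a good site, and $T_{i+1}$ the first time $t\ge T_i+L$ at a good site. Set $\lambda:=n^{1/8}$, $M:=\lceil128\lambda\kappa^{-L}\rceil$ and
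$$
q(x,y):=P^x_\omega(T_M<\infty,\,X_{T_M}=y).
$$
We claim that for every good $x$,
\begin{equation}\label{spread}
\sum_yq(x,y)\ind_{\{q(x,y)\ge\exp(-\lambda)\}}\le7/8.
\end{equation}

Start the walk at $x$. Let $Z:=X_{T_M}$ if $T_M<\infty$ and $q(x,X_{T_M})\ge\exp(-\lambda)$, and $Z:=\dagger$ otherwise. If \eqref{spread} fails, then $P^x_\omega(Z=\dagger)<1/8$. Let $\pi_i$ and $\pi_i'$ be the conditional laws of $Z$ given the walk up to times $T_i$ and $T_i+L$. Since $Z$ takes at most $\exp(\lambda)+1$ values, the chain rule for entropy gives
\begin{equation}\label{chain}
\sum_{i<M}E^x_\omega\big[{\rm KL}(\pi_i'\,|\,\pi_i)\big]\le\lambda+1,
\end{equation}
where KL is the relative entropy.

Let $h:G\to[0,1]$ be harmonic, and put $h(\dagger):=0$. On $\{T_i<\infty\}$, optional stopping gives
$$
0\le h(X_{T_i})-\pi_i(h)\le\pi_i(\dagger),\qquad0\le h(X_{T_i+L})-\pi'_i(h)\le\pi'_i(\dagger).
$$
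Therefore
$$
d_\omega(X_{T_i},X_{T_i+L})\le2\|\pi_i'-\pi_i\|_{TV}+\pi_i(\dagger).
$$
With probability at least $1/2$ we have $\pi_i(\dagger)\le1/4$, which forces $T_i<\infty$. Then, with conditional probability at least $\kappa^L$, the left-hand side is at least $1/2$. In that case the total variation distance is at least $1/8$, and the relative entropy is at least $1/32$ by Pinsker's inequality. So the sum in \eqref{chain} is at least $M\kappa^L/64\ge2\lambda$. This contradiction proves \eqref{spread}.

Now start the walk at $e$, and let $J:=\lfloor\lambda\rfloor$ and $Y_i:=X_{T_{iM}}$. Every visit to a good site occurs in one of the intervals $[T_i,T_i+L)$, and $JM=O(n^{1/2})$. By Lemma \ref{good}, $T_{JM}<\tau_n$ except with negligible probability. By \eqref{spread}, the probability that $T_{JM}<\infty$ and $q(Y_i,Y_{i+1})\ge\exp(-\lambda)$ for all $i<J$ is at most $(7/8)^J$.

Finally, fix $i<J$. Consider the event that $q(Y_i,Y_{i+1})<\exp(-\lambda)$ and that $z$ is among the first $2n$ distinct sites visited from time $T_{(i+1)M}$ on. Its quenched probability is at most $\exp(-\lambda)\Pi_{2n}(z)$, which has mean $2n\exp(-\lambda)$. Summing over $i$ completes the proof. \qed

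\subsection{Proof of Proposition \ref{cut}}\label{scut}

Fix $\omega$ and work under $P^e_\omega$. Let $M_t$ be the quenched probability of ever visiting $e$ when starting from $X_t$. This is a positive supermartingale with $M_0=1$. Let $m_t:=\min_{k\le t}M_k$, and call $t$ a {\it drop} if $M_t<m_{t-1}$. A drop is necessarily one of the times $\tau_j$. If $M$ stays below $m_{t-1}$ forever after it, then $j$ is a cut index.

Let $U_0:=0$. For $i\ge1$, let $V_i$ be the first drop after $U_{i-1}$, and
$$
a_i:=m_{V_i-1},\qquad U_i:=\inf\{t>V_i:M_t\ge a_i\},\qquad\ell_i:=\ln(a_i/m_{U_i}).
$$
Note that $a_1=1$ and $a_{i+1}=m_{U_i}$. Condition on the walk up to $V_i<\infty$, and let $p$ be the conditional probability that $U_i=\infty$. For $\ell>0$, let $p_\ell$ be the conditional probability that $M$ gets below $a_i\exp(-\ell)$ during $[V_i,U_i)$. From there it returns above $a_i$ with probability at most $\exp(-\ell)$, by the maximal inequality. Thus $p\ge p_\ell(1-\exp(-\ell))$, and the conditional probability of $\{U_i<\infty,\,\ell_i>\ell\}$ is at most
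$$
p_\ell\exp(-\ell)\le\frac p{\exp(\ell)-1}.
$$
Take $\beta:=1/(2\ln(1+4n))\le1/2$. The conditional mean of $\exp(\beta\ell_i)\ind_{\{U_i<\infty\}}$ is at most
$$
1-p+\int_0^{1/n}\beta\exp(\beta\ell)\,{\rm d}\ell+p\beta\int_{1/n}^\infty\frac{{\rm d}\ell}{2\sinh(\ell/2)}\le1-p+\frac1n+p\beta\ln\coth\frac1{4n}\le1+\frac1n,
$$
since $\coth x\le1+1/x$.

There are at most $n$ indices $i$ with $V_i\le\tau_n$. On $\{K_1>n\}$, each of them has $U_i<\infty$, and their $\ell_i$ add up to at least $\ln(1/M_{\tau_n})$. By successive conditioning,
$$
E^e_\omega\big[M_{\tau_n}^{-\beta};\,K_1>n\big]\le(1+1/n)^n\le3.
$$
By Proposition \ref{late}, $\eps_n:=\e[M_{\tau_n}]$ is negligible. Splitting according to whether $M_{\tau_n}>\eps_n^{1/2}$, we get $\p(K_1>n)\le\eps_n^{1/2}+3\eps_n^{\beta/2}$, which is negligible. \qed

\section{Law of large numbers: Theorem \ref{range}}

\subsection{Decomposition into pieces}

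The portions of the walk between cut indices are not independent, since they must avoid one another. They are, however, dominated by independent ones. For $i<j$, let $X^{i,j}:=(z_i^{-1}X_t,\ \tau_i\le t\le\tau_j)$. Portions separated by cut indices jump from disjoint sets of sites. So, for $0=j_0<j_1<\cdots<j_k$ and sets of paths $E_1,\ldots,E_k$,
\begin{equation}\label{prod}
\p\big(j_1,\ldots,j_{k-1}\mbox{ are cut indices},\ X^{j_{i-1},j_i}\in E_i\ \forall i\big)\le\prod_{i=1}^k\p\big(X^{0,j_i-j_{i-1}}\in E_i\big).
\end{equation}
In the same way,
\begin{equation}\label{fut}
\p(j\mbox{ is a cut index},\ \Theta_{\tau_j}X\in E)\le\p(E).
\end{equation}
If $j$ is a cut index, the later ones are $j$ plus those of $\Theta_{\tau_j}X$. By \eqref{fut} and Proposition \ref{cut}, there are almost surely infinitely many.

If $j<j'$ are consecutive cut indices, we call $\gamma_j:=X^{j,j'}$ a {\it piece}. Its size is $\#\gamma_j:=j'-j$ and its duration is $|\gamma_j|:=\tau_{j'}-\tau_j$. A piece is {\it irreducible}: for every $0<k<\#\gamma_j$, it revisits one of its first $k$ sites after discovering the next one. Let $\m$ be the measure on irreducible paths given by $\m(\gamma):=\p(X^{0,\#\gamma}=\gamma)$. If $X^{0,k}$ is irreducible, then $K_1\ge k$. So for $\phi\ge0$ nondecreasing in both variables,
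\begin{equation}\label{mom}
\m\big(\phi(\#\gamma,|\gamma|)\big)\le\e[K_1\phi(K_1,\Gamma)].
\end{equation}
In particular, $\m(\#\gamma>n)$ is negligible.

Below, sums and products involving $\gamma_j$ run over cut indices $j$. By \eqref{prod}, for functions $\phi_j\ge0$,
\begin{equation}\label{first}
\e\Big[\sum_{j<n}\phi_j(\gamma_j)\Big]\le\sum_{j<n}\m(\phi_j),\qquad\e\Big[\prod_{j<n}\big(1+\phi_j(\gamma_j)\big)\Big]\le\prod_{j<n}\big(1+\m(\phi_j)\big),
\end{equation}
the second bound being obtained by expanding the product. If $0\le\phi_j\le B$, we apply it to $\exp(\phi_j/B)-1\le2\phi_j/B$ and find
\begin{equation}\label{cheb}
\p\Big(\sum_{j<n}\phi_j(\gamma_j)\ge2\sum_{j<n}\m(\phi_j)+x\Big)\le\exp(-x/B).
\end{equation}

Given integers $b\ge r$, define the windows $I_i:=(ib-r,ib]$, $i\ge1$. A window is {\it empty} if it contains no cut index.

\begin{lemma}\label{win}
For every $\eps>0$ there exists $r$ with the following property. For each $b\ge r$, the probability that more than $\eps k$ of $I_1,\ldots,I_k$ are empty is negligible in $k$.
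\end{lemma}

\pf Let $\phi_j(\gamma)$ be the number of these windows contained in $(j,j+\#\gamma)$. The number of empty windows is $\sum_{j<kb}\phi_j(\gamma_j)$. Moreover
$$
\sum_j\m(\phi_j)\le k\,\m\big(\#\gamma\,\ind_{\{\#\gamma>r\}}\big)\le\eps k/4
$$
for $r$ large, whatever $b$ is. By \eqref{first}, all pieces starting before $kb$ have size at most $\sqrt k$, except with negligible probability. Apply \eqref{cheb} to $\phi_j\wedge\sqrt k$. \qed

\subsection{Decay of the operator norm}\label{snorm}

Let $\mu_n$ be the law of $z_n$ under $\p$.

\begin{lemma}\label{norm}
We have $\lim_{n\to\infty}\|\mu_n\|=0$.
\end{lemma}

\pf Let $\chi:=\kappa|S|$. We realize each step from a regular site as follows. With probability $\chi$ the step is {\it blind}, and goes to a uniformly chosen neighbour. Otherwise it uses the transition probabilities $(\omega-\kappa)/(1-\chi)$. This does not change the law of the walk. We add to $\F_j$ the list of blind steps made before $\tau_j$.

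Fix $L$. Below, $o(1)$ refers to $L\to\infty$. We {\it test} an index $j$ if $z_j$ is exposed for $A_j$ and none of the previous $L-1$ indices was tested. By \eqref{essum}, at least $c_0n/L$ indices below $n$ are tested. The test succeeds if the $L$ steps following $\tau_j$ are blind, and its outcome is known before the next test. Considering only paths that avoid $A_j$, we see that success has conditional probability at least $c_0\chi^L(1-\eps_0)^L$ given $\F_j$. So the first successful index $J$ satisfies $\p(J\ge n_0)=o(1)$, where $n_0:=\lceil\exp(CL)\rceil$ and $C$ is a large constant.

Let $X'_t:=X_{\tau_J+L+t}$. A given path of $L$ steps is followed blindly with quenched probability at most $(\chi/|S|)^L$, and the environment outside $A_j$ is i.i.d.\ given $\F_j$. Hence, given $\F_j$ and $J=j$, the law of $X'$ stopped upon entering $A_j$ is at most
$$
C_L:=c_0^{-1}(1-\eps_0)^{-L}\le c_0^{-1}\rho^{-L/24}
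$$
times the law of an annealed walk started from $z_j\xi_L$ and stopped in the same way.

Let $r:=\lceil L^{C'}\rceil$, with $C'$ so large that $n_0\,\m(\#\gamma>r)=o(1)$. With probability $1-o(1)$, we have $J<n_0$ and all pieces starting before $n_0$ have size at most $r$. On this event, a visit of $X'$ to $A_J$ can only occur during the piece that contains the index $J$. The entrance point is then one of the last $r$ sites of $A_J$, and one of the first $r$ sites of $X'$. Since $\sup\nu_L*\mu_k\le\rho^L$ for all $k$, this has probability at most $C_Lr^2\rho^L=o(1)$.

So with probability $1-o(1)$, $J<n_0$ and $X'$ avoids $A_J$. In that case, for $n\ge n_0+L$, the number of distinct sites visited by $X'$ before it reaches $z_n$ lies in $[n-J-L,n-J]$. With $\lambda_j(x):=\p(J=j,\,z_j=x)$, we obtain
$$
\|\mu_n\|\le o(1)+C_L\sum_{j<n_0}\ \sum_{k=n-j-L}^{n-j}\|\lambda_j*\nu_L*\mu_k\|\le o(1)+C_L(L+1)\rho^L.
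$$
Let $n\to\infty$, then $L\to\infty$. \qed

\begin{proposition}\label{ball}
The sequence $\|\mu_n\|$ is negligible, and so is $\p(|z_n|\le cn)$ for some $c>0$.
\end{proposition}

\pf Take $r$ from Lemma \ref{win} with $\eps=1/2$. By Lemma \ref{norm}, we can fix $b\ge2r$ such that $\|\mu_j\|\le(2r+2)^{-2}$ for all $j\ge b/2$. Let $k:=\lfloor(n-1)/b\rfloor$. Write $\mu_n=\mu_n'+\mu_n''$, where $\mu'_n$ is the contribution of the event that at least half of $I_1,\ldots,I_k$ are nonempty. The mass of $\mu_n''$ is negligible.

Choose one cut index in each nonempty window. There are at most $(r+1)^k$ possible outcomes. By \eqref{prod}, each contributes at most a convolution of measures $\mu_j$, of which at least $k/2$ have $j\ge b/2$. Hence $\|\mu_n'\|\le2^{-k}$. This proves the first claim. The second follows from $\mu_n'(B_{\lfloor cn\rfloor})\le2^{-k}|B_{\lfloor cn\rfloor}|^{1/2}$. \qed

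Except with negligible probability, there is a cut index in $[n/2,n]$. After $\tau_n$ the walk then visits only sites $z_k$ with $k\ge n/2$. A union bound over $k$ in Proposition \ref{ball} proves \eqref{back}.

\subsection{Existence of the limits}

\begin{lemma}\label{01}
If $E$ is a measurable set of paths which is invariant under $\Theta_1$, then $\p(E)\in\{0,1\}$.
\end{lemma}

\pf Suppose that $p:=\p(E)>0$. The function $f:=\sum_n\mu_n$ gives the annealed hitting probabilities, and $\|f\|<\infty$ by Proposition \ref{ball}. Choose $L$ with $\|f\|\rho^L\le c_0p/2$, and then $\kappa'>0$ with $L\,\P(\min_s\omega(e,s)<\kappa')\le p/2$.

Given $\F_j$, consider a path of $L$ steps from $z_j$ which avoids $A_j$. We require that all transition probabilities at the sites from which it jumps be at least $\kappa'$, that the walk follow it, and that the walk afterwards realize $E$ while avoiding $A_j$. Only the environment outside $A_j$ is involved. Summing over these paths gives
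$$
\p(E\,|\,\F_j)\ge(\kappa')^L\Big(\frac p2\,\es(z_j,A_j)-\sum_{x\in A_j}(\nu_L*f)(z_j^{-1}x)\Big).
$$
By \eqref{essum} and the choice of $L$, it follows that $\sum_{j<n}\p(E\,|\,\F_j)\ge(\kappa')^Lc_0pn/2$ almost surely. Since $\p(E\,|\,\F_j)\to\ind_E$, we conclude that $\p(E)=1$. \qed

\noindent{\it End of the proof of Theorem \ref{range}}. The upper and lower limits of $|z_n|/n$ and of $\tau_n/n$ are invariant under $\Theta_1$, hence constant. It is therefore enough to prove convergence with positive probability. Define
$$
Q_n(E):=\frac1n\sum_{j<n}\p(j\mbox{ is a cut index},\ \Theta_{\tau_j}X\in E).
$$
By \eqref{fut}, $Q_n\le\p$. By Lemma \ref{win}, the total mass of $Q_n$ is bounded away from zero. Also $|Q_n(\Theta_\Gamma^{-1}E)-Q_n(E)|\le1/n$ for every $E$. Taking a weak limit point of the densities in $L^2(\p)$, we get a nonzero measure $Q\le\p$ which is invariant under $\Theta_\Gamma$.

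The variable $K_1$ is $Q$-integrable, and $|z_{K_1}|\le K_1$. By the ergodic theorems of Birkhoff and Kingman, $Q$-almost everywhere, $K_i/i$ and $|z_{K_i}|/i$ have finite limits, and $\tau_{K_i}/i$ has a limit in $[1,\infty]$.

By \eqref{first} and the Borel--Cantelli lemma, $\#\gamma_j=o(j)$ almost surely, and the diameter of a piece is at most its size. So $|z_n|/n$ and $\tau_n/n$ converge $Q$-almost everywhere, hence $\p$-almost surely, to constants $w$ and $u$. For the same reason $|X_t|/R_t\to w$. Finally, $w>0$ by \eqref{back}, and $w\le1$ because $|X_t|\le R_t$. \qed

\section{The polynomial regime}

\subsection{Upper bounds on $\tau_n$}

\begin{lemma}\label{dur}
For $0<s<\Lambda$, we have $\m(|\gamma|^s)<\infty$.
\end{lemma}

\pf We have $\Gamma\le\sum_{j<K_1}N(z_j)$. Let $n:=\lceil t^\eps\rceil$. By the strong Markov property and Lemma \ref{cont},
$$
\p(\Gamma>t)\le\p(K_1>n)+n^p\,\p(N(e)>t/n)^{1-1/p}.
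$$
Choosing $p$ large and then $\eps$ small shows that $\Gamma$ has all moments of order less than $\Lambda$. Since $K_1$ has moments of all orders, \eqref{mom} and H\"older's inequality conclude. \qed

Observe that $\tau_n\le\sum_{j<n}|\gamma_j|$. By \eqref{first}, $\e[\tau_n^s]=O(n)$ whenever $s<\Lambda$ and $0<s\le1$. If $\Lambda>1$, Fatou's lemma gives $u<\infty$, which proves Theorem \ref{speed}(a). If $0<\Lambda<1$, the Borel--Cantelli lemma along powers of $2$ gives $\limsup_n\ln\tau_n/\ln n\le1/\Lambda$. With Theorem \ref{range}, this yields $\liminf_t\ln|X_t|/\ln t\ge\Lambda$, a bound which is trivial for $\Lambda=0$.

\medskip
\noindent{\it Proof of Theorem \ref{slow}: upper bounds}. Let $1<s<\Lambda$, and let $\eps\in(0,1)$ satisfy $u+10\eps<a$. Choose $M\ge1$ with $\m(|\gamma|\ind_{\{|\gamma|>M\}})\le\eps$. We write
\begin{equation}\label{split}
\tau_n\le\sum_{j<n}\big((\tau_{j+1}-\tau_j)\wedge M\big)+\sum_{j<n}|\gamma_j|\ind_{\{|\gamma_j|>M\}}.
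\end{equation}
The probability that a piece starting before $n$ lasts longer than $n^{1-\eps}$ is $O(n^{1-s(1-\eps)})$. Outside this event, \eqref{cheb} shows that the second sum is at most $3\eps n$, except with negligible probability.

For the first sum, take $r$ from Lemma \ref{win} with $\eps/M$ in place of $\eps$. Let $b\ge r$ and $k:=\lceil n/b\rceil+1$. Put $j_0:=0$, and let $j_i$ be the last cut index in $I_i$, or $ib$ if $I_i$ is empty. The blocks $[j_i,j_{i+1})$, $0\le i<k$, cover $[0,n)$ and have length at most $2b$.

Call the block $i\ge1$ {\it slow} if $I_i$ and $I_{i+1}$ are nonempty and $\tau_{j_{i+1}}-\tau_{j_i}>(u+\eps)b$. By \eqref{prod}, any $l$ given blocks are all slow with probability at most $\delta_b^l$, where
$$
\delta_b:=r^2\,\p\big(\tau_{b+r}>(u+\eps)b\big).
$$
By Theorem \ref{range}, $\delta_b\to0$ as $b\to\infty$. We fix $b$ so large that $2^k\delta_b^{\eps k/M}\le2^{-k}$. Then, except with negligible probability, at most $\eps k/M$ blocks are slow and at most $\eps k/M$ windows are empty.

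In that case all but $1+3\eps k/M$ blocks contribute at most $(u+\eps)b$ to the first sum of \eqref{split}, and the others contribute at most $2bM$. This sum is thus at most $(u+7\eps)n+O(1)$. We have shown that $\p(\tau_n>an)=O(n^{1-s(1-\eps)})$. Let $\eps\to0$ and $s\uparrow\Lambda$.

For the distance, let $l:=\lceil cn/c_1\rceil$. By \eqref{back}, $\p(|X_n|\le cn)\le\p(\tau_l>n)+\exp(-l^\alpha)$. Since $n/l\to c_1/c>u$, the previous bound applies. \qed

\subsection{Lower bounds on $\tau_n$}

We must show that a trap which holds the walk at its starting point can also be entered from outside, again and again. For integers $\ell\ge2$ and $t\ge1$, let $\T=\T_{\ell,t}$ be the set of paths $\gamma$ of $t$ steps from $e$ such that the range $[\gamma]$ has at most $\ell$ sites and $e$ is exposed for $[\gamma]$. We write $\p(\T)$ for the probability that the walk begins with such a path.

Suppose that $\tau_\ell>\ell t$. Then $\tau_{k+1}-\tau_k>t$ for some $k<\ell$. By Lemma \ref{exp}, some $z_i$ with $i\le k$ is exposed for $A_{k+1}$. The walk stays in $A_{k+1}$ during $[\tau_i,\tau_i+t]$, so $\Theta_{\tau_i}X$ begins with a path of $\T$. By Lemma \ref{cont} and \eqref{mtp}, for all integers $p\ge2$,
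\begin{equation}\label{trap}
\p(\tau_\ell>\ell t)\le\min\big(\ell^p\,\p(\T)^{1-1/p},\ |B_\ell|\,\p(\T)\big).
\end{equation}

\begin{lemma}\label{fit}
There is an integer $c_3$ such that, for all $\ell\ge2$ and $t,n\ge1$, with $b:=c_3\ell$,
$$
\sum_{j<n}\p(\tau_{j+b}-\tau_j\ge t\,|\,\F_j)\ge n\,\ell^{-c_3}\,\p(\T)\qquad\mbox{a.s.}
$$
\end{lemma}

\pf Let $L:=\lceil C\ln\ell\rceil$, with $C$ so large that $2(L+\ell)^2\rho^L\le c_0^2$ for all $\ell\ge2$. Say that $\gamma\in\T$ {\it fits} at $j$ if there is a self-avoiding path $\beta$ from $z_j$ to some site $y$, with between $1$ and $2L$ steps, such that $A_j$, $[\beta]\setminus\{y\}$ and $y[\gamma]$ are pairwise disjoint. We claim that each $\gamma\in\T$ fits at $c_0^2n$ or more of the indices $j<n$.

We try the loop-erasure of $(z_j\xi_i,\,0\le i\le2L)$, with $y=z_j\xi_{2L}$. Consider the two events
$$
\{z_j\xi_i\notin A_j\mbox{ for }i\le L\},\qquad\{z_j\xi_i\notin y[\gamma]\mbox{ for }L\le i<2L\}.
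$$
They depend on different increments, so they are independent. Their $\sP$-probabilities are at least $\es(z_j,A_j)$ and, by time reversal, $c_0$. On their intersection, only two things can go wrong.

First, $y[\gamma]$ may meet the first half of the path. Conditioning on this half, we see that this has probability at most $(L+1)\ell\rho^L$.

Second, $y[\gamma]$ or the second half of the path may meet $A_j$. Their union is of the form $z_j\xi_LD$, where $D$ is independent of $\xi_L$ and $|D|\le L+\ell$. For each fixed $x$,
$$
\sum_{j<n}\sP(z_j\xi_Lx\in A_n)\le\|\nu_L\|\,n\le\rho^Ln.
$$
So the probabilities of this second event add up, over $j<n$, to at most $(L+\ell)\rho^Ln$. The claim now follows from \eqref{essum}.

Let $\bar\kappa:=\min_s\E[\omega(e,s)]>0$. If $\gamma$ fits at $j$, then given $\F_j$ the walk follows $\beta$ and then $y\gamma$ with probability at least $\bar\kappa^{2L}\p(\gamma)$. This forces $\tau_{j+2L+\ell}-\tau_j\ge t$. For a given length of $\beta$, distinct paths $\gamma$ give disjoint events. Hence, if $b\ge2L+\ell$, the sum in the lemma is at least $c_0^2n\bar\kappa^{2L}\p(\T)/(2L)$. It remains to take $c_3$ large. \qed

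\noindent{\it Proof of Theorem \ref{speed}}(c). The assumption gives $\e[\tau_\ell]=\infty$ for $\ell=|B_r|$. Take expectations in Lemma \ref{fit}, use the second bound of \eqref{trap}, and sum over $t\le M$. For a constant $c>0$ independent of $n$ and $M$, we get
$$
\e\big[M\wedge(b\tau_{n+b}/n)\big]\ge\frac1n\sum_{j<n}\e\big[(\tau_{j+b}-\tau_j)\wedge M\big]\ge c\sum_{t=1}^M\p(\tau_\ell>\ell t).
$$
Letting $n\to\infty$ and then $M\to\infty$ gives $u=\infty$. \qed

\begin{lemma}\label{low}
Let $0<s<\infty$ and $\eps\in(0,1/2)$. If $t$ is large enough and $\p(N(e)>t)\ge t^{-s}$, then for all $n\ge t^\eps$,
$$
\p(\tau_n>t^{1-\eps})\ge\frac x{1+x},\qquad\mbox{where }x:=n\,t^{-s-\eps}.
$$
\end{lemma}

\pf Let $\ell:=\lceil(\ln t)^C\rceil$ and $t':=\lfloor t/\ell\rfloor$. By Proposition \ref{late}, we can choose $C$ so that the walk returns to $e$ after $\tau_\ell$ with probability at most $t^{-s}/2$. Then $\p(\tau_\ell>\ell t')\ge t^{-s}/2$. Taking $p$ large in \eqref{trap} gives $\p(\T_{\ell,t'})\ge t^{-s-\eps/2}$.

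Let $H_j:=\{\tau_{j+b}-\tau_j\ge t'\}\in\F_{j+b}$ and $H:=\bigcup_{j<n/2}H_j$. By Lemma \ref{fit}, $\sum_{j<n/2}\p(H_j\,|\,\F_j)\ge bx$ almost surely, for $t$ large. Let $H_j^*\in\F_j$ be the event that no $H_i$ with $i\le j-b$ occurs. At most $b$ of the events $H_j\cap H_j^*$ can occur together, so
$$
b\,\p(H)\ge\sum_{j<n/2}\p(H_j\cap H_j^*)=\e\Big[\sum_{j<n/2}\p(H_j\,|\,\F_j)\ind_{H_j^*}\Big]\ge bx\,(1-\p(H)).
$$
Finally, for $t$ large, $H$ implies $\tau_n\ge t'>t^{1-\eps}$. \qed

\noindent{\it End of the proofs of Theorems \ref{speed} and \ref{slow}}. We may assume $\Lambda<\infty$. Let $s>\Lambda$. There are arbitrarily large $t$ with $\p(N(e)>t)\ge t^{-s}$, and all large $t$ qualify if \eqref{Lambda} is a limit.

Suppose that $\Lambda<1$, and take $n=\lceil t^{s+2\eps}\rceil$ in Lemma \ref{low}. With probability at least $1-t^{-\eps}$, the walk is within distance $n$ of $e$ at time $\lfloor t^{1-\eps}\rfloor$ and at all earlier times. Hence, almost surely,
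$$
\liminf_{k\to\infty}\frac{\ln|X_k|}{\ln k}\le\frac{s+2\eps}{1-\eps}.
$$
If \eqref{Lambda} is a limit, the Borel--Cantelli lemma along powers of $2$ gives the same bound for the upper limit. Letting $s\downarrow\Lambda$ and $\eps\to0$ proves Theorem \ref{speed}(b), including $v=0$.

Suppose that $\Lambda>1$, and take $n=\lfloor t^{1-\eps}/a\rfloor$. Lemma \ref{low} gives $\p(\tau_n>an)\ge nt^{-s-\eps}/2$. Similarly, with $k=\lfloor t^{1-\eps}\rfloor$ and $n=\lfloor ck\rfloor$,
$$
\p(|X_k|\le ck)\ge\p(\tau_n>k)\ge nt^{-s-\eps}/2.
$$
Letting $s\downarrow\Lambda$ and $\eps\to0$ gives the lower bounds of Theorem \ref{slow}, along all integers if \eqref{Lambda} is a limit. \qed

\subsection{Proof of Proposition \ref{local} and Corollary \ref{dir}}

Given $\omega$, the variable $N(e)$ is geometric with mean $g:=\lim_rg_r$. Hence $\Lambda=\sup\{s\ge0:\E[g^s]<\infty\}$, and $\Lambda\le\Lambda_r$ for all $r$. For the converse, fix $0<s<\inf_r\Lambda_r$ and $\eps\in(0,1)$. Choose integers $k>s/(\eps\delta)$ and $r\ge k^2(1-\rho)^{-2}$.

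Let $\phi(x):=P_\omega^x(X_i\ne e\ \forall i\ge1)$. Then $\phi(e)=1/g$, and $\phi(y)\ge d_\omega(e,y)$ by optional stopping. Suppose that every self-avoiding path $\Sigma$ of $r$ sites starting at $e$ contains a site where $\phi\ge t^{-\eps}$. Either $e$ is such a site, or every excursion from $e$ which leaves $B_r$ visits one. In both cases $g\le t^\eps g_r$. Therefore
\begin{equation}\label{loc}
\P(g>t)\le\P(g_r>t^{1-\eps})+\sum_\Sigma\P\big(\max_\Sigma\phi<t^{-\eps}\big),
\end{equation}
and the number of terms does not depend on $t$.

Fix $\Sigma$. By Lemma \ref{sep}, we can take $L=O(\ln\ln t)$, tending to infinity, such that all sites of $\Sigma$ are $L$-separating except with probability $O(t^{-s})$. Run $k$ independent simple random walks of $L$ steps from independent uniform points of $\Sigma$. Two given ones meet with probability at most
$$
\frac1{r^2}\sum_{x,y\in\Sigma}\ \sum_{i,j\ge0}\nu_{i+j}(x^{-1}y)\le\frac1{r(1-\rho)^2}.
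$$
So the $k$ paths are pairwise disjoint with probability at least $1/2$. If the sites of $\Sigma$ are $L$-separating and $t$ is large, then with probability at least $3/4$ all $k$ endpoints $y$ satisfy $d_\omega(e,y)\ge1/2$.

Let $\beta$ be the loop-erasure of one of the paths, leading from $x$ to such a $y$, and let $P_\omega(\beta)$ be its quenched probability. Then $\max(\phi(x),\phi(e))\ge P_\omega(\beta)/2$, as is seen by using the part of $\beta$ after $e$ if $\beta$ goes through $e$.

Thus, if the sites of $\Sigma$ are $L$-separating and $\max_\Sigma\phi<t^{-\eps}$, then with probability at least $1/4$ the paths are disjoint and all $k$ loop-erasures satisfy $P_\omega(\beta)<2t^{-\eps}$. Let $C:=\max_{s'\in S}\E[\omega(e,s')^{-\delta}]$. For fixed disjoint paths, Markov's inequality and independence bound the $\P$-probability of these $k$ inequalities by
$$
\big((2t^{-\eps})^\delta C^L\big)^k=t^{-k\eps\delta+o(1)}.
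$$
By Fubini's theorem, the sum in \eqref{loc} is $O(t^{-s})$. Hence $\P(g>t)=O(t^{-s(1-\eps)})$, which proves Proposition \ref{local}. \qed

For the corollary, we use the following result, stated here for our graph.

\medskip
\noindent{\bf Fact B (Tournier \cite{Tou})} {\it In a Dirichlet environment, for $s>0$, $\E[g_r^s]$ is finite if and only if, for every connected set $U$ with $\{e\}\subsetneq U\subset B_r$, the sum of the parameters of the edges leaving $U$ is greater than $s$.}
\medskip

Dirichlet laws satisfy the hypothesis of Proposition \ref{local}, so Fact B gives the formula for $\Lambda$. The minimum is attained because, by nonamenability, the number of edges leaving $U$ is at least a constant times $|U|$. If $\Lambda>1$, Theorem \ref{speed}(a) gives $v>0$. If $\Lambda\le1$, Fact B gives $\E[g_r]=\infty$ for some $r$, and Theorem \ref{speed}(c) gives $v=0$. \qed

\end{document}
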